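# Bodies in a vortical ideal fluid: a product Poisson structure in every dimension, the point-vortex limit, and non-integrability

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Vankerschaver, Kanso and Marsden [VKM1] study one circular disc, with zero circulation, interacting with $N$ point vortices in the plane. Their main theorem derives by reduction the coupled Poisson bracket of [BMR1] and the product bracket of [SMBK], and shows that a momentum shift relates the two. They find the symplectic leaves when the total vortex strength is zero. Their passage to point vortices is formal, since an infinite self-energy is discarded.

### Best previous results

The strongest related results known to me are the following.

* One planar body of arbitrary shape with point vortices is treated in [Sh], and with circulation in [BMR2]. For circulation without vortices, [VKM2] gives the reduction and the paraboloidal leaves. For one planar body with distributed vorticity, see [GS1].
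* Weißmann [We] obtains the Hamiltonian structure for several planar rigid bodies and point vortices, with zero circulation around each body.
* In three dimensions, [SSKM] gives a Hamiltonian model for one rigid body and regularized vortex rings. Irrotational flow with circulation is classical [La, Ch. VI].
* For several planar bodies in a container, with vorticity and circulation, [GLMS] writes Newton's equations as a forced geodesic equation. A general reduction that retains the curvature coupling is given in [JV].
* Glass and Sueur [GS2] obtain body–point-vortex systems as limits in which some of the solids shrink to points.
* A homogeneous disc with one vortex is integrable [BM]. For an ellipse with one vortex, chaos has been observed numerically [BMR2, RA]. I know of no proof.

### What is new

1. **Theorem 1** extends the two brackets and the shift between them to every dimension $d\ge2$. It allows any number of rigid or deformable bodies of any shape and topology, any circulations, and any smooth vorticity compactly supported away from the bodies. It is an exact equivalence with the Euler–Newton equations.
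2. **Theorem 2** shows that the resulting planar point-vortex system is the limit of the Euler–Newton equations with vortex cores of size $\varepsilon$, with error $O(\varepsilon^2)$. This justifies discarding the self-energy.
3. **Theorem 3** gives the $SE(2)$-reduced bracket and all its symplectic leaves, for any number of bodies and any circulations. The result of [VKM1] is the case of one disc without circulation.
4. **Theorem 4** uses these leaves to prove that one body with one vortex has positive topological entropy and no additional analytic integral whenever the body's two principal added masses differ. This covers every non-circular ellipse, every mass distribution, every circulation and every nonzero vortex strength.

The idea behind Theorem 1 is to represent circulation by vorticity frozen inside the bodies. This develops the classical notion of bound vorticity, which is also mentioned in [VKM1].

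## 2. The main theorem

### 2.1 Setting

Let $B\subset\mathbb R^d$ be a compact smooth domain, possibly disconnected. Let $Q$ be a finite-dimensional manifold with a Riemannian metric $m$, the inertia of the bodies. Let $\iota_q:B\to\mathbb R^d$, $q\in Q$, be a smooth family of embeddings preserving the volume form. Put $B(q)=\iota_q(B)$, and assume that $\mathcal F(q)=\mathbb R^d\setminus B(q)$ is connected. For $n$ free rigid bodies, $Q$ is an open subset of $SE(d)^n$.

A vector $\xi\in T_qQ$ gives the divergence-free field $z_\xi=(\partial_\xi\iota_q)\circ\iota_q^{-1}$ on $B(q)$. Let $\mathbf n$ be the normal pointing out of $B(q)$. The Euler–Newton equations are

$$\partial_tu+u\cdot\nabla u+\nabla\mathfrak p=0\ \text{ in }\mathcal F(q),\qquad m(\nabla_{\dot q}\dot q,\xi)=-\int_{\partial B(q)}\mathfrak p\,z_\xi\cdot\mathbf n\quad\text{for all }\xi .\tag{1}$$

We identify vector fields with one-forms. A *state* is a triple $(q,\dot q,u)$ such that:

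* $u$ is smooth up to the boundary, divergence-free, and tends to zero at infinity;
* $u\cdot\mathbf n=z_{\dot q}\cdot\mathbf n$ on $\partial B(q)$;
* $\omega=du$ is compactly supported in the open set $\mathcal F(q)$.

Along a curve of states, the support condition is assumed locally uniformly in time.

The *circulation class* of a state is the image of $[\iota_q^*u|_{\partial B}]$ under the map $H^1(\partial B)\to H^2_c(\operatorname{int}B)$. It is conserved, by Kelvin's theorem for loops on the boundary. Fix this class and a closed two-form $\mu$, compactly supported in $\operatorname{int}B$, that represents it. Put

$$\mu_q=(\iota_q)_*\mu,\qquad \zeta=\omega+\mu_q,\qquad w=d^*(\mathsf G*\zeta),\qquad E_0(\zeta)=\tfrac12\int\langle\zeta,\mathsf G*\zeta\rangle ,$$

where $\mathsf G$ is the fundamental solution of $-\Delta$. Thus $w$ is the whole-space Biot–Savart field: $dw=\zeta$ and $\operatorname{div}w=0$.

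For a divergence-free field $v$ on $B(q)$, let $\Phi[v]$ be the harmonic function on $\mathcal F(q)$ that vanishes at infinity and satisfies $\partial_{\mathbf n}\Phi[v]=v\cdot\mathbf n$. The net flux is zero, so $\Phi[v]=O(|x|^{1-d})$. Define

$$\mathcal D(v,v')=\int_{B(q)}v\cdot v'+\int_{\mathcal F(q)}\nabla\Phi[v]\cdot\nabla\Phi[v'],\qquad M(\xi,\xi)=m(\xi,\xi)+\int_{\mathcal F(q)}|\nabla\Phi[z_\xi]|^2,$$

$$\alpha(\xi)=\mathcal D(w,z_\xi),\qquad E=E_0(\zeta)-\tfrac12\mathcal D(w,w),\qquad \sigma(\xi,\eta)=\int_{B(q)}\mu_q(z_\xi,z_\eta).$$

The two-form $\sigma$ on $Q$ does not depend on $\omega$. For $p\in T_q^*Q$ set

$$H(q,p,\omega)=\tfrac12\langle p+\alpha,M^{-1}(p+\alpha)\rangle+E.\tag{2}$$

For a function $f$ of $\omega$, let $f_\omega$ denote the vector field such that $\delta f=\int f_\omega\cdot\nu$ whenever $\delta\omega=d\nu$ with $\nu$ compactly supported in $\mathcal F(q)$. Brackets are taken between functions for which this field exists and is smooth.

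**Theorem 1.** The variables $(q,p,\omega)$, with $p=M\dot q-\alpha$, parametrize the states of the given circulation class.

**(a) Product form.** The form $\sigma$ is closed and $H_\omega=u$. A smooth curve of states in this class solves (1), for some pressure, if and only if

$$\dot q=H_p,\qquad \dot p=-H_q+\sigma(\dot q,\cdot),\qquad \partial_t\omega+\mathcal L_{H_\omega}\omega=0.\tag{3}$$

These are Hamilton's equations for

$$\{f,g\}=f_q\cdot g_p-f_p\cdot g_q-\sigma(f_p,g_p)+\int\omega(f_\omega,g_\omega).\tag{4}$$

This is the direct sum of a magnetic bracket on $T^*Q$ and the vorticity bracket [MW] of a fluid containing no bodies.

**(b) Coupled form.** The shift $\Pi=p+\alpha=M\dot q$ turns $H$ into $\frac12\langle\Pi,M^{-1}\Pi\rangle+E$. In local coordinates $q^a$, with $z_a=z_{\partial_a}$, $\Phi_a=\Phi[z_a]$ and $f=f(\omega)$, the interaction terms are

$$\{\Pi_a,f\}=\int\omega(\nabla\Phi_a,f_\omega),\qquad \{\Pi_a,\Pi_b\}=-(\sigma+d_q\alpha)_{ab}+\int\omega(\nabla\Phi_a,\nabla\Phi_b).$$

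**(c) Rigid bodies.** If $d\ge3$, one can choose $\mu$ so that $\sigma=0$, whatever the circulations. If $d=2$, one can choose $\mu$ so that $\sigma=\sum_k\gamma_k\,dh_k^1\wedge dh_k^2$. Here $\gamma_k$ is the circulation around body $k$, and $h_k$ is any prescribed point moving with that body.

### 2.2 Proof

**Step 1: states.** Extend $u$ to a smooth one-form $\tilde u$ on $\mathbb R^d$ that is closed near $\partial B(q)$. Then $\iota_q^*d\tilde u$ represents the circulation class. After changing $\tilde u$ in the interior of $B(q)$, we may assume $d\tilde u=\zeta$. Hence $\tilde u=w+\nabla\varphi$ on $\mathbb R^d$. Up to a constant, the conditions on $u$ force

$$\varphi=\Phi[z_{\dot q}]-\Phi[w]\quad\text{in }\mathcal F(q).\tag{5}$$

Conversely, (5) defines a state for any $(q,\dot q)$ and any closed $\omega$ compactly supported in $\mathcal F(q)$. Since $M$ is positive definite, the first assertion follows.

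**Step 2: a stationary principle.** For $\varphi$ smooth on $\mathbb R^d$, with $\varphi=O(|x|^{1-d})$ and $\nabla\varphi=O(|x|^{-d})$, put $\tilde u=w+\nabla\varphi$ and

$$\mathcal R(q,\xi,\zeta,\varphi)=\tfrac12m(\xi,\xi)-E_0(\zeta)-\tfrac12\int_{\mathbb R^d}|\nabla\varphi|^2+\int_{B(q)}\Big(\tfrac12|\tilde u|^2-\tilde u\cdot z_\xi\Big).$$

The terms containing $\varphi$ add up to

$$\int_{\partial B(q)}\varphi\,(w-z_\xi)\cdot\mathbf n-\tfrac12\int_{\mathcal F(q)}|\nabla\varphi|^2 .$$

So $\mathcal R$ is stationary in $\varphi$ at any smooth extension of (5), with $\dot q=\xi$. There these terms equal $\frac12\int_{\mathcal F(q)}|\nabla\varphi|^2$. Expanding gives the stationary value

$$R(q,\xi,\omega)=\tfrac12M(\xi,\xi)-\alpha(\xi)-E .$$

Thus $p=R_\xi$, and $H$ is the Legendre transform of $R$. In particular $H_p=\xi$, $H_q=-R_q$ and $H_\omega=-R_\omega$. The Neumann problem depends smoothly on its parameters, so by stationarity we may hold $\varphi$ fixed when taking first derivatives of $R$.

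Let $U=u$ on $\mathcal F(q)$ and $U=z_\xi$ on $B(q)$. This field is weakly divergence-free. Consider a variation $\delta\zeta=d\nu$, with $\nu$ compactly supported in $\mathbb R^d$. Then $\delta E_0=\int w\cdot\nu$, and $\delta w=\nu+\nabla f$ with $f=O(|x|^{1-d})$. Therefore

$$\delta\mathcal R=-\int w\cdot\nu+\int(\tilde u-U)\cdot(\nu+\nabla f).$$

Since $\operatorname{div}(\tilde u-U)=\Delta\varphi$ and $\operatorname{div}\delta w=0$, we have

$$\int(\tilde u-U)\cdot\nabla f=\int\nabla\varphi\cdot\nabla f=-\int\nabla\varphi\cdot\nu .$$

It follows that

$$\delta\mathcal R=-\int_{\mathbb R^d}U\cdot\nu.\tag{6}$$

Taking $\nu$ supported in the fluid gives $H_\omega=u$. The part linear in $\xi$ gives $(\alpha_a)_\omega=\nabla\Phi_a$. Substituting this in (4) gives the formulas in (b).

Next, $\partial_a\mu_q=-d(i_{z_a}\mu_q)$. By (6), this variation contributes $-\sigma(\xi,\partial_a)$ to $\partial_aR$. Differentiating the integral over $B(q)$ as well, and writing $z=\xi^bz_b$, we obtain

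$$\partial_aR=\tfrac12(\partial_am)(\xi,\xi)+\int_{\partial B(q)}\big(\tfrac12|u|^2-u\cdot z\big)z_a\cdot\mathbf n-\int_{B(q)}\tilde u\cdot\partial_az-\sigma(\xi,\partial_a).\tag{7}$$

Also,

$$p_a=m_{ab}\xi^b-\int_{B(q)}\tilde u\cdot z_a.\tag{8}$$

**Step 3: equations of motion.** Take a curve of states and put $\xi=\dot q$. Euler's equation implies $\partial_t\omega+\mathcal L_u\omega=0$.

Conversely, assume this vorticity equation. Since $\partial_t\mu_q+\mathcal L_z\mu_q=0$, we get $\partial_t\zeta+d(i_U\zeta)=0$. The form $i_U\zeta$ is smooth, because $\zeta$ vanishes near $\partial B(q)$. Hence there is a function $b$ on $\mathbb R^d$ with

$$\partial_t\tilde u+i_U\zeta=-db .$$

In $\mathcal F(q)$ this is Euler's equation with $\mathfrak p=b-\frac12|u|^2$. The pressure is unique up to a constant, which does not affect (1).

In $B(q)$ the same identity reads $\partial_t\tilde u+\mathcal L_z\tilde u=d(\tilde u\cdot z-b)$. Equality of the mixed derivatives of $\iota_q$ gives $\partial_bz_a+[z_b,z_a]=\partial_az_b$. The transport theorem therefore yields

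$$\frac d{dt}\int_{B(q)}\tilde u\cdot z_a=\int_{\partial B(q)}\big(u\cdot z-\tfrac12|u|^2-\mathfrak p\big)z_a\cdot\mathbf n+\int_{B(q)}\tilde u\cdot\partial_az .$$

Combining this with (7) and (8),

$$\dot p_a-\partial_aR-\sigma(\dot q,\partial_a)=m(\nabla_{\dot q}\dot q,\partial_a)+\int_{\partial B(q)}\mathfrak p\,z_a\cdot\mathbf n .$$

So (1) and (3) are equivalent.

**Step 4: the form $\sigma$.** We have $\mu_q(X,Y)\,\mathrm{vol}=\mu_q\wedge i_Yi_X\mathrm{vol}$. Thus, up to sign, $\sigma$ is the integral over $B$ of the closed form $\mu\wedge\iota^*\mathrm{vol}$ on $B\times Q$. That form vanishes near $\partial B\times Q$, so $d\sigma=0$. This completes (a).

For rigid bodies $B_k$, the form $\sigma$ is a sum of terms $\int_{B_k}\mu(X,Y)$, where $X,Y$ are Killing fields.

If $d\ge3$, then $H^2_c(\mathbb R^d)=0$, so $\mu|_{B_k}=d\nu_0$ with $\nu_0$ compactly supported in $\mathbb R^d$. No nonzero Killing field vanishes on an open set. Hence there is a form $\nu$ supported in $\operatorname{int}B_k$ with $\int(\nu_0+\nu)\cdot X=0$ for every Killing field $X$. Replace $\mu$ by $\mu+d\nu$. The $k$th term becomes $-\int(\nu_0+\nu)\cdot[X,Y]=0$.

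If $d=2$, choose $\mu|_{B_k}$, not necessarily of one sign, with integral $\gamma_k$ and zero first moments about $h_k$. The stated formula follows. ∎

## 3. Point vortices

From now on $d=2$, the bodies are rigid and free, and $\mu$ is chosen as in (c). Write $x^\perp=(-x^2,x^1)$, $x\times y=x^\perp\cdot y$ and $\mathsf K(x)=x^\perp/(2\pi|x|^2)$.

The quantities $\alpha$ and $\mathcal D(w,w)$ involve $w$ only on $B(q)$. Hence

$$H=\tfrac12\iint\mathsf G(x-y)\,\omega(x)\,\omega(y)+H_{\rm reg}(q,p,\omega),$$

where $H_{\rm reg}$ is a polynomial of degree at most two in $\omega$. Its kernels are smooth in $(q,p)$ and in the points of $\mathcal F(q)$, including on the diagonal. For strengths $\Gamma_i\ne0$ define

$$H_N=\sum_{i<j}\Gamma_i\Gamma_j\mathsf G(x_i-x_j)+H_{\rm reg}\Big(q,p,\sum_i\Gamma_i\delta_{x_i}\Big).$$

Body $k$ has position $h_k$, angle $\theta_k$ and conjugate momenta $p_k,s_k$. The *body–vortex system* has Hamiltonian $H_N$, and its nonzero brackets are

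$$\{h_k^a,p_k^a\}=\{\theta_k,s_k\}=1,\qquad\{p_k^1,p_k^2\}=-\gamma_k,\qquad\{x_i^1,x_i^2\}=1/\Gamma_i.\tag{9}$$

### 3.1 The limit

**Theorem 2.** Let $(q,p,x_1,\dots,x_N)$ solve the body–vortex system without collisions on $[0,T]$. Fix $K\ge2$ and $0<\beta<\frac12$. Then there are $C,\varepsilon_0>0$ with the following property.

Let $\varepsilon<\varepsilon_0$. Consider a smooth solution of (1) with the same circulations, the same initial body positions and velocities, and initial vorticity $\sum\Gamma_i\varrho_i$. Assume that each $\varrho_i\le\varepsilon^{-K}$ is a probability density with centre of mass $x_i(0)$, supported within distance $\varepsilon$ of that point. Let $\varrho_i(t)$ be the transported density and $b_i(t)$ its centre of mass. Then, for all $t\le T$ for which this solution exists,

$$|q^\varepsilon-q|+|\dot q^\varepsilon-\dot q|+\sum_i|b_i-x_i|\le C\varepsilon^2,\qquad\operatorname{supp}\varrho_i(t)\subset\{|x-x_i(t)|\le\varepsilon^\beta\}.$$

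*Proof.* Theorem 1 lets us apply the localization method of [MP], with the moment estimates of [ISG]. Fix a small $r_0>0$. Work on the maximal interval on which $(q^\varepsilon,p^\varepsilon)$ stays within $r_0$ of $(q,p)$ and each $\operatorname{supp}\varrho_i$ stays within $r_0$ of $x_i$.

By (3), $\varrho_i$ is transported by $\Gamma_i\mathsf K*\varrho_i+f_i$, where

$$f_i=\sum_{j\ne i}\Gamma_j\mathsf K*\varrho_j-\nabla^\perp\frac{\delta H_{\rm reg}}{\delta\omega}.$$

This field is uniformly bounded in $C^2$ on the disc of radius $r_0$ about $x_i$.

*Centres and bodies.* The kernel $\mathsf K$ is odd and $x\cdot\mathsf K(x)=0$. So $\dot b_i=\int f_i\varrho_i$, and $I_i=\int|x-b_i|^2\varrho_i$ satisfies $\dot I_i\le CI_i$. Hence $I_i\le C\varepsilon^2$, and Taylor's formula gives

$$\int g\,\varrho_i=g(b_i)+O(\varepsilon^2\|g\|_{C^2}).$$

The equations for $q^\varepsilon$, $p^\varepsilon$ and $b_i$ involve the densities only through smooth kernels. Therefore $(q^\varepsilon,p^\varepsilon,b)$ solves the body–vortex system up to an error $O(\varepsilon^2)$, with initial error $O(\varepsilon^2)$. Gronwall's lemma gives the first estimate.

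*Moments.* Drop the index $i$, measure positions from $b$, and put $m_k=\int|x|^{4k}\varrho$. Since $|f-\dot b|\le C(|x|+\varepsilon^2)$, this field contributes at most $C_k(m_k+\varepsilon^2m_{k-1})$ to $\dot m_k$. After symmetrization, the self-interaction contributes a constant times

$$\iint(x\times y)\left[\frac{|x|^{4k-2}-|y|^{4k-2}}{|x-y|^2}-|x|^{4k-4}+|y|^{4k-4}\right]\varrho(x)\varrho(y).$$

The last two terms in the bracket may be inserted because $\int x\varrho=0$.

The kernel is bounded by $C_k(|y|^2|x|^{4k-4}+|x|^2|y|^{4k-4})$. When $|y|\le|x|/2$ or $|x|\le|y|/2$, this follows by expanding $|x-y|^{-2}$. Otherwise it follows from $|x\times y|\le|x||x-y|$. Thus $\dot m_k\le C_k(m_k+\varepsilon^2m_{k-1})$, and by induction $m_k\le C_k\varepsilon^{2k}$.

*Supports.* Fix $\beta'\in(\beta,\frac12)$ and consider a particle at distance $r=|x|\ge\varepsilon^{\beta'}$. For $|y|\le r/2$,

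$$\frac xr\cdot\mathsf K(x-y)=\frac{x\times y}{2\pi r^3}+O(|y|^2/r^3).$$

Using $\int y\varrho=0$, this region contributes $O(\varepsilon^2/r^3)=O(r)$ to $\dot r$. The region $|y|>r/2$ contributes at most

$$C\Big(\|\varrho\|_\infty\int_{|y|>r/2}\varrho\Big)^{1/2}\le C_k\,\varepsilon^{((2-4\beta')k-K)/2},$$

which is $O(\varepsilon)$ for large $k$. So $\dot r\le Cr$ whenever $r\ge\varepsilon^{\beta'}$, and the support has radius $O(\varepsilon^{\beta'})$. This proves the second estimate. It also shows that the bound $r_0$ is never reached for small $\varepsilon$. ∎

### 3.2 Reduction by $SE(2)$

Put $\kappa=\sum\gamma_k+\sum\Gamma_i$ and

$$P=\sum_k(p_k-\gamma_kh_k^\perp)-\sum_i\Gamma_ix_i^\perp,\qquad \mathcal A=\sum_k\Big(s_k+h_k\times p_k-\tfrac{\gamma_k}2|h_k|^2\Big)-\sum_i\tfrac{\Gamma_i}2|x_i|^2 .$$

Write $(h,\theta)=(h_1,\theta_1)$, and let $R_\theta$ be rotation by $\theta$. The values of $P$ and $\mathcal A$ in the frame of body 1 are

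$$L=R_{-\theta}(P+\kappa h^\perp),\qquad A=\mathcal A-h\times P-\tfrac\kappa2|h|^2 .$$

Let $Z$ denote the positions and momenta of the other bodies, and the positions of the vortices, in that frame. Let $\mathcal Z$ be the collision-free range of $Z$, with the symplectic structure (9).

**Theorem 3.** The map $(A,L,Z)$ identifies the Poisson quotient by $SE(2)$ with the product $\mathbb R^3\times\mathcal Z$, where

$$\{A,L_1\}=-L_2,\qquad\{A,L_2\}=L_1,\qquad\{L_1,L_2\}=-\kappa .$$

The function $\mathcal C=|L|^2+2\kappa A$ is a Casimir. The symplectic leaves are the products of a component of $\mathcal Z$ with:

* a paraboloid $\mathcal C=\text{const}$, if $\kappa\ne0$;
* a cylinder $|L|=\text{const}>0$ or a point of the axis $L=0$, if $\kappa=0$.

*Proof.* We follow the idea of [KM, VKM1]. By (9), $P$ and $\mathcal A$ generate the diagonal action of $SE(2)$, and $\{P_1,P_2\}=\kappa$. The functions $A,L,Z$ are invariant. They are global coordinates on the quotient, because $(s_1,p_1)\mapsto(A,L)$ is an affine bijection for fixed $(h,\theta,Z)$.

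The variable $Z$ commutes with $P$ and $\mathcal A$ by invariance. It commutes with $h$ and $\theta$ because it does not involve $p_1$ or $s_1$. Hence it commutes with $A$ and $L$. Its own brackets are those of $\mathcal Z$, since rigid motions preserve (9).

Finally, $\{L_1,L_2\}=\kappa-\kappa-\kappa=-\kappa$. Since $L$ commutes with $P$ and $\mathcal A$, we have $\{L,A\}=-R_{-\theta}\,\partial_hA=-L^\perp$, where $\partial_h$ is taken at fixed $P,\mathcal A$. The bracket on $\mathbb R^3$ has rank two unless $\kappa=0$ and $L=0$, where it vanishes. This gives the leaves. ∎

For one homogeneous unit disc of mass $m$, moment of inertia $I$ and zero circulation, with body velocities $(\Omega,V)$, these formulas give

$$L=(m+\pi)V-\sum_i\Gamma_i\big(1-|X_i|^{-2}\big)X_i^\perp,\qquad A=I\Omega-\tfrac12\sum_i\Gamma_i|X_i|^2 .$$

This is the shift map of [Sh, VKM1].

## 4. Non-integrability

**Theorem 4.** Consider one smooth planar rigid body whose translational added-mass matrix is not a multiple of the identity. Let its mass distribution and its circulation $\gamma$ be arbitrary, and let it interact with one vortex of strength $\Gamma\ne0$.

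Then the reduced system has a compact invariant set of positive topological entropy on some common level of $H=H_1$ and $\mathcal C$. Every real-analytic first integral of the reduced system is functionally dependent on $H$ and $\mathcal C$.

An ellipse with semi-axes $a\ne b$ has added masses $\pi b^2$ and $\pi a^2$ [La], so the theorem applies to it. Bodies with equal added masses, such as those with threefold symmetry, are not covered.

The proof places the vortex far from the body, whose orientation then behaves like a fast pendulum. It combines separatrix estimates of the kind used in [Ne] with the method of stretching along paths [KY, PZ]. Auxiliary notation in this section is local.

### 4.1 The Hamiltonian at large distance

Choose the reference point and the axes so that the total inertia is $\operatorname{diag}(I,m_1,m_2)$ with $m_1<m_2$. Write

$$M=\operatorname{diag}(m_1,m_2),\qquad \Delta=1/m_1-1/m_2>0,\qquad c=\Gamma/2\pi .$$

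Let $X$ be the vortex position in the body frame. The body-frame momenta are $p=L+\Gamma X^\perp$ and $s=A+\Gamma|X|^2/2$. By Theorem 3,

$$\{p_1,p_2\}=-\gamma,\quad\{X_i,p_j\}=-\delta_{ij},\quad\{X_1,X_2\}=1/\Gamma,\quad\{p,s\}=-p^\perp,\quad\{X,s\}=-X^\perp .$$

The Hamiltonian is

$$H=\frac{(s+\alpha_\Omega(X))^2}{2I}+\tfrac12(p+\alpha_V(X))\cdot M^{-1}(p+\alpha_V(X))+E(X).$$

On the body, the field of the vortex is $u_0+O(|X|^{-2})$, where $u_0=-cX^\perp/|X|^2$. It depends analytically on $X/|X|^2$ near $0$. Hence $\alpha_\Omega$, $\alpha_V$ and $E+\gamma c\log|X|$ are analytic functions of $X/|X|^2$ near $0$.

If $\gamma=0$, take $\mu=0$. Then

$$\alpha_\Omega=O(|X|^{-1}),\qquad\alpha_V=Du_0+O(|X|^{-2}),\qquad E=-\tfrac12u_0\cdot Du_0+O(|X|^{-3}).\tag{10}$$

Here $D>0$ is the restriction of $\mathcal D$ to constant fields. Thus $D=M-m_0\,\mathrm{Id}$, where $m_0$ is the body's mass minus its area. In particular $m_0<m_1$.

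### 4.2 A criterion for positive entropy

Both for $\gamma=0$ and for $\gamma\ne0$, we will rescale the flow on a leaf to the form

$$\dot z=J\nabla_z\mathcal H,\qquad\dot y=\delta^{-1}J\nabla_y\mathcal H,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{11}$$

Here $z=(\psi,j)$ with $\psi$ an angle, $y$ is two-dimensional, and $\mathcal H(z,y;\delta)$ is smooth up to $\delta=0$. At $\delta=0$ it is a pendulum:

$$\mathcal H(z,y;0)=\frac{j^2}{2I}-c_1\sin^2\psi+\text{const},\qquad c_1>0 .$$

Its two saddles continue to critical points $z_\pm(y;\delta)$ of $\mathcal H(\cdot,y;\delta)$, with critical values $H_\pm(y;\delta)$. For $k=2$ or $k=3$, we will have

$$\nabla_y\mathcal H=O(\delta^{k-1}),\qquad\nabla_yH_\pm=O(\delta^2),\tag{12}$$

together with derivatives, on compact sets.

On an energy level $\mathcal H=\mathcal E$, put $e_\pm=\delta^{-k}(H_\pm-\mathcal E)$. We consider only orbit segments on which $y$ and $e_+$ stay bounded. The formulas in §§4.3–4.4 show that this holds for all segments used.

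The Morse lemma with parameters gives coordinates $(a,b)$ near $z_\pm$ with $\mathcal H-H_\pm=ab$. They can be chosen independent of $y$ at $\delta=0$, with $a$ the unstable coordinate. Orbits enter the *box* $|a|,|b|\le\rho$ transversally through the faces $b=\pm\rho$, and leave transversally through the faces $a=\pm\rho$. They avoid the corners, because $ab=O(\delta)$.

We fix a constant $T$, then a small $\varepsilon$, then $\rho\ll\varepsilon$, and finally a small $\delta$. The symbol $\approx$ means equality up to $O(\rho)+o(1)$ as $\delta\to0$. Such errors can be made arbitrarily small relative to $\varepsilon$.

**Lemma 5.** While an orbit stays in the box at $z_\pm$, for a time at most $T/\delta$, we have $\int|z-z_\pm|\,dt\approx0$, and the change of $e_\pm$ is $\approx0$. If $|e_\pm|\ge\varepsilon/2$ at entry, the orbit leaves within time $O(\log(1/\delta))$, and neither $a$ nor $b$ changes sign.

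*Proof.* Since $\nabla H_\pm=\nabla_y\mathcal H(z_\pm,y)$, (12) gives

$$\dot y=\delta^{-1}J\nabla H_\pm+O(\delta^{k-2}|z-z_\pm|),\qquad\dot e_\pm=O(|z-z_\pm|).\tag{13}$$

The $y$-derivative of the Morse chart is $O(\delta)$. So $\dot a=\Lambda a$ and $\dot b=-\Lambda b$, with a smooth $\Lambda>0$, up to errors $O(\delta^2+\delta|a|+\delta|b|)$. Hence, almost everywhere,

$$\frac d{dt}(|a|-|b|)\ge c_2(|a|+|b|)-C\delta^2,\qquad c_2>0 .$$

Integrating this and using (13) proves the first assertion.

If $|e_\pm|\ge\varepsilon/2$ at entry, it follows that $|ab|\ge\varepsilon\delta^k/4$ throughout. So the signs of $a$ and $b$ persist, and $|a|+|b|\ge\sqrt\varepsilon\,\delta^{3/2}\gg\delta^2$. The function $g=|a|-|b|$ then satisfies $\dot g\ge\frac{c_2}2\max(|g|,\sqrt\varepsilon\,\delta^{3/2})$. It crosses $[-\rho,\rho]$ in time $O(\log(1/\delta))$. ∎

After leaving one box, an orbit makes a *flight* to the other. The flight takes a time bounded independently of $\delta$ and stays within $o(1)$ of a pendulum separatrix. If a smooth function of $z$ vanishes at both saddles, its integral over the flight is $\approx$ its integral over the whole separatrix.

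A *cycle* starts on an entrance face of the $+$ box and consists of:

1. a passage through the $+$ box, of duration $\tau_1/\delta$;
2. a flight;
3. a passage through the $-$ box, of duration $\tau_2/\delta$;
4. a flight back to the $+$ box.

Let $e_0$ and $e'$ be the initial and final values of $e_+$. By transversality, $\tau_1$, $\tau_2$ and the endpoint depend continuously on the starting point while $\tau_1,\tau_2\le T$.

A *crossing* is a path in an entrance face of the $+$ box, on the energy level, that stays in $|e_+|\le\varepsilon$ and joins $e_+=-\varepsilon$ to $e_+=\varepsilon$. By Lemma 5, its two ends have $\tau_1\approx0$ and leave through opposite faces. The exit face cannot change along the path while $\tau_1\le T$. So, starting from either end, $\tau_1$ must reach $T$. Call the subpath from an end to the first point with $\tau_1=T$ an *arm*. The two arms use opposite exit faces.

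**Lemma 6.** Suppose there is a nonempty class of crossings, all lying in a fixed compact set, with the following property. Every arm of a member contains a subpath on which $\tau_2\le T$ and whose image after one cycle is again a member. Then the flow has a compact invariant set of positive entropy.

*Proof.* In the given compact set, the points with $\tau_1,\tau_2\le T$ form two disjoint compact sets, one for each exit face. The cycle map is continuous on their union. By induction, every finite sequence of exit faces occurs. By compactness, every infinite sequence occurs. So the cycle map, on a compact forward-invariant set, factors onto the full two-shift. Cycle times are bounded, so the flow has positive entropy. ∎

### 4.3 The case $\gamma=0$

**Coordinates.** Put $Y=-X-p^\perp/(2\Gamma)$. Then $(Y,p)$ are canonical coordinates on each leaf, and $\mathcal C=2\Gamma(s+Y\times p)$. Take the leaf $s+Y\times p=C$.

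Write $Y=R\,\mathbf e_r$ and $\mathbf e=\mathbf e_r^\perp=(\cos\psi,\sin\psi)$. The leading term of $\alpha_\Omega$ is $h'(\psi)/R$ for a $2\pi$-periodic function $h$. Define $\ell$ and $P_r$ by

$$p=P_r\mathbf e_r+\frac\ell R\,\mathbf e+\nabla_Y\frac{h(\psi)}R .$$

Then $(R,P_r)$ and $(\psi,\ell)$ are canonical pairs. Set

$$R=r/\delta,\qquad P_r=\delta\hat v,\qquad\ell=C+\delta j,\qquad\beta=C-m_0c .$$

By (10) and $D=M-m_0\,\mathrm{Id}$, the function $\mathcal H=\delta^{-2}H$ is smooth up to $\delta=0$, and

$$\mathcal H=\frac{j^2}{2I}+\tfrac12\mathbf k\cdot M^{-1}\mathbf k+\frac{\beta c+m_0c^2/2}{r^2}+O(\delta),\qquad\mathbf k=\hat v\,\mathbf e_r+\frac\beta r\,\mathbf e.\tag{14}$$

Its saddle values, as a function of $(\psi,j)$, are

$$H_\pm=\frac{\hat v^2}{2m_1}+\frac{\chi(\beta)}{r^2}+\delta\,d_\pm(r,\hat v,\beta)+O(\delta^2),\qquad\chi(\beta)=\frac{\beta^2}{2m_1}+\beta c+\frac{m_0c^2}2 .$$

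At $\hat v=0$, the quantity $\delta^2H_\pm$ depends only on $r/\delta$ and $\beta$. Hence $d_\pm(r,0,\beta)=r^{-3}d_\pm(1,0,\beta)$.

The polynomial $\chi$ has the simple nonzero root $\beta_*=-c\big(m_1+\sqrt{m_1(m_1-m_0)}\big)$. Put

$$r=1+\delta x,\qquad\hat v=\delta v,\qquad\beta=\beta_*+\delta\beta_1,\qquad y=(x,v).$$

After rescaling time, we obtain (11) and (12) with $k=2$ and $c_1=\Delta\beta_*^2/2$. Writing $d_\pm^0=d_\pm(1,0,\beta_*)$ and $\vartheta_\pm=\partial_{\hat v}d_\pm(1,0,\beta_*)$, we have

$$H_\pm=\delta\big(\chi'(\beta_*)\beta_1+d_\pm^0\big)+\delta^2\Big(\frac{v^2}{2m_1}-\big(2\chi'(\beta_*)\beta_1+3d^0_\pm\big)x+\vartheta_\pm v+\text{const}_\pm\Big)+O(\delta^3).$$

Label the saddles so that $\vartheta=\vartheta_--\vartheta_+\ge0$. Choose $\beta_1$, translate $v$, and choose $\mathcal E$, so that

$$e_+=\frac{v^2}{2m_1}-x+O(\delta).$$

If $d^0_+\ne d^0_-$, then $|e_--e_+|\to\infty$; call this an *infinite gap*. Otherwise $e_--e_+=\vartheta v+\text{const}+O(\delta)$.

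**The cycle.** By (14), at $\delta=0$ we have $\dot v=-\Delta\beta_*^2\sin^2\psi$, while $\dot x$ is a multiple of $\sin\psi\cos\psi$. The latter integrates to zero along each separatrix. So every flight changes $(x,v)$ by $\approx(0,-\lambda)$, where

$$\lambda=\Delta\beta_*^2\int\sin^2\psi\,dt>0 .$$

It therefore changes $e_+$ by $\approx\nu(\lambda/2-v)$, where $\nu=\lambda/m_1$.

By (13), the two passages increase $v$ by $\approx\tau_1$ and $\approx\tau_2$. The second passage changes $e_+$ by $\approx-\vartheta\tau_2$. These statements also hold for an infinite gap, since then $\tau_2\approx0$.

Let $v_0$, $v_1$, $v'$ be the values of $v$ at the start, at the exit from the $+$ box, and at the end. Then

$$v_1\approx v_0+\tau_1,\qquad v'\approx v_1+\tau_2-2\lambda,\qquad e'\approx e_0+2\nu(\lambda-v_1)-(\vartheta+\nu)\tau_2.\tag{15}$$

For a finite gap, the orbit enters the $-$ box with $e_-\approx e_0+F(v_1)$, where $F$ is affine with slope $\vartheta-\nu$.

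**Stretching.** Take $T=6\lambda$, and the class of all crossings on which $|v+\lambda|\le\lambda/2$. It is nonempty, as one sees by varying $x$. Consider an arm.

*Case A: the gap is infinite, or $F(\lambda)\ne0$.* Fix $l\in(0,\lambda/4)$, independent of $\varepsilon$. If the gap is finite, choose it so that $F$ has no zero in $[\lambda-l,\lambda+l]$.

The arm has a subpath on which $v_1$ stays in this interval and runs from one end of it to the other. There $\tau_2\approx0$, by Lemma 5. By (15), $e'$ passes from above $\varepsilon$ to below $-\varepsilon$, and $|v'+\lambda|<\lambda/2$. So the image contains a crossing of our class.

*Case B: $F(v)=(\vartheta-\nu)(v-\lambda)$.* At the start of the arm, $|e_0|=\varepsilon$, and $F(v_1)$ is either identically zero or bounded away from zero. In both cases $|e_-|\ge\varepsilon/2$. So $\tau_2\approx0$ there, and (15) gives $e'>\varepsilon$.

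Follow the arm until $\max(\tau_1,\tau_2)$ first equals $T$. At that point (15) gives $e'\le2\varepsilon+5\nu\lambda-\nu T<-\varepsilon$. So the image contains a crossing.

It remains to check the bound on $v'$. Where $|e'|\le\varepsilon$, (15) gives

$$(\vartheta+\nu)\tau_2=2\nu(\lambda-v_1)+O(\varepsilon),\qquad2\nu(v'+\lambda)=(\nu-\vartheta)\tau_2+O(\varepsilon).$$

By Lemma 5, either $\tau_2\approx0$ or $|e_-|<\varepsilon/2$. In the second case $(\vartheta-\nu)(v_1-\lambda)=O(\varepsilon)$. Since $\vartheta+\nu>0$, the first relation then gives $(\vartheta-\nu)\tau_2=O(\varepsilon)$. In both cases $v'=-\lambda+O(\varepsilon)$, so the new crossing belongs to our class.

Lemma 6 therefore applies.

### 4.4 The case $\gamma\ne0$

**Coordinates.** Identify $\mathbb R^2$ with $\mathbb C$. The vector $Y=X-p^\perp/\gamma$ commutes with $p$. Put

$$\psi=\arg p,\qquad\phi=\psi-\arg Y,\qquad\mathcal N=s+\frac{|p|^2}{2\gamma}.$$

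Then $(\psi,-s)$ and $(\phi,\mathcal N)$ are mutually commuting canonical pairs, and $\mathcal C=2\kappa\mathcal N-\gamma\Gamma|Y|^2$. Set

$$s=-j/\delta,\qquad\mathcal N=\frac1{2\gamma\delta^2}+\eta,\qquad y=(\phi,\eta).$$

Choose the leaf on which $|Y|=2/(|\gamma|\delta)$ at $\eta=0$. With $\mathbf e=e^{i\psi}$,

$$\delta p=(1+2\gamma\delta j+2\gamma\delta^2\eta)^{1/2}\,\mathbf e,\qquad\delta X=e^{i\psi}\xi(\phi)+O(\delta),\qquad\xi(\phi)=\frac{2e^{-i\phi}}{|\gamma|}+\frac i\gamma .$$

Note that $|\xi|$ is positive and not constant. Let $\alpha^1$ be the part of $\alpha$ that is linear in $X/|X|^2$. After subtracting a constant, $\mathcal H=\delta^2H$ is analytic up to $\delta=0$ and has the form

$$\mathcal H=K(z;\delta)+\delta^2G(z,y)+O(\delta^3),\qquad K(z;0)=\frac{j^2}{2I}-\frac\Delta2\sin^2\psi ,$$

$$G=\gamma\eta\,\mathbf e\cdot M^{-1}\mathbf e-\gamma c\log|\xi|-\frac jI\,\alpha^1_\Omega(e^{i\psi}\xi)+\mathbf e\cdot M^{-1}\alpha^1_V(e^{i\psi}\xi).$$

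After rescaling time, (11) and (12) hold with $k=3$.

Call a function of $\phi$ *elementary* if it is a real linear form in $\xi/|\xi|^2$. At both saddles $G$ takes the same value,

$$G_*=\frac{\gamma\eta}{m_1}+V(\phi),\qquad V=-\gamma c\log|\xi|+\text{elementary}.$$

Let $K_\pm(\delta)$ be the saddle values of $K$. Then

$$H_\pm=K_\pm+\delta^2G_*+\delta^3g_\pm(y)+O(\delta^4),$$

with $g_\pm$ analytic. Take $\mathcal E=K_+$. Boundedness of $e_+$ then means $\eta=-m_1V(\phi)/\gamma+O(\delta)$.

Expand $K_--K_+$ in powers of $\delta$. Either $|e_--e_+|\to\infty$ (an infinite gap), or $e_--e_+=g(\phi)+O(\delta)$ with $g$ analytic.

**The cycle.** We have $\dot e_+=\nabla G_*\cdot J\nabla_yG+O(\delta)$, and the leading term vanishes at both saddles. So a flight leaving the $\pm$ box changes $e_+$ by $\approx f_\pm(\phi)$, where

$$f_\pm=-\frac\gamma{m_1}\frac{dS_\pm}{d\phi},\qquad S_\pm(\phi)=\int(G-G_*)\,dt\ \Big|_{\eta=-m_1V(\phi)/\gamma}.$$

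The integral is taken along the separatrix, and it is the same for the two separatrices leaving a given saddle. Indeed, the $\alpha^1_\Omega$ term is the time derivative of a $2\pi$-periodic function of $\psi$. The other terms of $G-G_*$ are combinations of $\sin^2\psi$ and $\sin\psi\cos\psi$, and the latter integrates to zero. Explicitly,

$$S_\pm=-\gamma c\,m_1\Delta\Big(\int\sin^2\psi\,dt\Big)\log|\xi|+\text{elementary}.$$

Elementary functions are rational in $e^{i\phi}$, and $\log|\xi|$ is not. So $f=f_++f_-$ is not identically zero. It has mean zero, so it takes both signs.

Let $\phi_0,\phi_1,\phi_2$ be the lifted values of $\phi$ at the start, at the exit from the $+$ box, and at the end of the cycle. By (13),

$$\phi_1\approx\phi_0+\gamma\tau_1/m_1,\qquad\phi_2\approx\phi_1+\gamma\tau_2/m_1 .$$

For an infinite gap, $\tau_2\approx0$ and $e'\approx e_0+f(\phi_2)$. For a finite gap, put $F=f_++g$ and $\tilde F=f_--g$. Then

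$$e_-\approx e_0+F(\phi_1)\ \text{ in the $-$ box},\qquad e'\approx e_0+F(\phi_1)+\tilde F(\phi_2).\tag{16}$$

Exchanging the labels of the saddles exchanges $F$ and $\tilde F$. Since $F+\tilde F=f$, we may assume $\tilde F\not\equiv0$.

**Stretching.** Define $T$ by $|\gamma|T/m_1=20\pi$. Take the class of crossings along which the lift of $\phi$ varies by at most $10\pi$. It is nonempty, as one sees by varying $\eta$.

On each arm we must find a subpath with $\tau_2\le T$, along which $\phi_2$ varies by at most $10\pi$ and $e'$ takes values both above $\varepsilon$ and below $-\varepsilon$.

Fix angles $\phi^\pm$ with $f(\phi^-)<0<f(\phi^+)$. If the gap is finite and $F\not\equiv0$, use analyticity to choose them with $F(\phi^\pm)\ne0$.

*Case A: the gap is infinite, or $F\equiv0$.* At the start of the arm $\tau_2\approx0$, by Lemma 5. Follow the arm until $\max(\tau_1,\tau_2)$ first equals $T$. Along this part, $\phi_2$ covers an interval longer than $9\pi$, and $e'\approx e_0+f(\phi_2)$. Take a subpath on which $\phi_2$ runs between lifts of $\phi^-$ and $\phi^+$ within an interval shorter than $2\pi$.

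*Case B: the gap is finite and $F\not\equiv0$.* Suppose $\max\tilde F>0$. If instead $\min\tilde F<0$, exchange the roles of $\phi^\pm$ and reverse the signs of $e'$ below.

Along the arm, $\phi_1$ covers an interval longer than $9\pi$. Take a subpath, suitably oriented, on which $\phi_1$ runs from a lift of $\phi^-$ to a lift of $\phi^+$ within an interval shorter than $2\pi$. At both of its ends $\tau_2\approx0$, by (16) and Lemma 5. So $e'<-\varepsilon$ at the start and $e'>\varepsilon$ at the end. If $|\gamma|\tau_2/m_1<6\pi$ throughout, this subpath works.

Otherwise, stop when $|\gamma|\tau_2/m_1$ first equals $6\pi$. Consider the final stretch, on which this quantity stays in $[\pi,6\pi]$ and runs from $\pi$ to $6\pi$. There $|e_-|<\varepsilon/2$ at entry, by Lemma 5, and $\phi_2$ makes more than a full turn. Since $e'\approx e_-+\tilde F(\phi_2)$, we have $e'>\varepsilon$ somewhere on this stretch. On the whole stopped subpath, $\phi_2$ varies by less than $9\pi$.

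Lemma 6 therefore applies in both cases.

### 4.5 End of the proof

We have found a compact invariant set of positive entropy on a three-dimensional level of $(H,\mathcal C)$. The vector field does not vanish on it. We use two standard results.

* If a smooth flow on a three-manifold has a compact invariant set of positive entropy without equilibria, then it has a hyperbolic periodic orbit with a transverse homoclinic orbit ([Ka]; see [LY] for flows).
* An analytic first integral of an analytic flow on a connected three-manifold with such an orbit is constant [Mo].

The periodic orbit and its transverse homoclinic orbit persist on all nearby levels of $(H,\mathcal C)$. So any analytic first integral $\mathcal I$ satisfies $d\mathcal I\wedge dH\wedge d\mathcal C=0$ on an open set. The reduced phase space is connected, so this holds everywhere. ∎
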